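\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\epsilon}
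\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The image and the inverse of a Prym map]{The image and the inverse of the Prym map of degree-7 cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14H30, 11F41}
\keywords{Prym map, Schottky problem, Hilbert modular form}

\begin{abstract}
We show that the Prym map identifies the moduli space of \'etale cyclic coverings of degree 7 of curves of genus 2 with the locus in a Hilbert modular threefold where none of the three cusp forms of smallest weight vanishes. We invert the map by theta series and prove that its proper extension is a composition of two blow-ups. In particular its degree is 1, which corrects the value 10 in the literature.
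\end{abstract}

\maketitle

\section{Introduction}

Let $f:\tC\ra C$ be a connected \'etale cyclic covering of degree $d$ of a smooth complex projective curve of genus $g\geq2$, and let $\sigma$ generate its Galois group. The Prym variety $P=(\Ker\Nm_f)^0$ inherits from $J\tC$ the automorphism $\sigma$ and a polarization $\Xi$, of some type $D$. Write $\cR_{g,d}$ for the moduli space of pairs $(f,\sigma)$, and $\cB_D$ for the irreducible component of the moduli space of triples $(P,\Xi,\sigma)$ which receives the Prym map
$$
\pr_{g,d}:\cR_{g,d}\ra\cB_D .
$$

For $(g,d)=(2,7)$ we have $D=(1,1,1,1,1,7)$ and both spaces are threefolds. Albano and Pirola \cite{ap} showed that $\pr_{2,7}$ has finite fibres. Lange and Ortega \cite{lo} extended it to a proper surjective map $\widetilde\pr_{2,7}:\widetilde\cR_{2,7}\ra\cB_D$, and their main theorem asserts that the degree is 10. Agostini \cite{ag} determined where the differential degenerates. For other coverings of hyperelliptic curves there are injectivity theorems \cite{nos,bnos,sh}; the most recent one treats the primes $d\geq5$ with $(d-1)(g-1)\geq7$. None of them includes the pair $(2,7)$, for which \cite{nos} and \cite{bnos} record the degree 10.

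In this paper we determine the image of $\pr_{2,7}$, its inverse and the structure of its extension. The degree turns out to be 1, so the value 10 has to be corrected (see Remark \ref{r:ten}).

Let $\zeta=e^{2\pi\sqrt{-1}/7}$, $\beta=\zeta+\zeta^{-1}$, $K=\QQ(\zeta)$, $F=\QQ(\beta)$ and $\fo=\ZZ[\beta]$. Let $\fP\subset\ZZ[\zeta]$ and $\fp\subset\fo$ be the primes over 7. Indices are read modulo 7, and $I=\{1,2,4\}$. For $\alpha\in K$ we write $\alpha_m$ for the image of $\alpha$ under $\zeta\mapsto\zeta^m$. We shall see that $\cB_D=\Gamma\backslash\HH^3$, where $\HH^3$ has coordinates $\tau=(\tau_1,\tau_2,\tau_4)$ and
$$
\Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F):\ a,d\in\fo,\ b\in\fp^{-1},\ c\in\fp\right\}\simeq\SL_2(\fo).
$$
Put $\ee(\nu\tau)=\exp(2\pi\sqrt{-1}\sum_{i\in I}\nu_i\tau_i)$ for $\nu\in F$, and
$$
w=\frac{\zeta-\zeta^{-1}}{\sqrt{-7}},\qquad M_0(\alpha)=\alpha_1\alpha_2\alpha_4,\qquad M_i(\alpha)=\alpha_i^2\alpha_{-2i}\quad(i\in I).
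$$
For $m\in\{0\}\cup I$ and $i\in I$ we define $\CC^3$-valued theta series and determinants
$$
T_m(\tau)=\frac17\Bigl(\sum_{\alpha\in w_l+\fP^{-1}}M_m(\alpha)\,\ee(\alpha\bar\alpha\tau)\Bigr)_{l\in I},\qquad
\Theta_i=\det\Bigl(T_0,\ \frac1{2\pi\sqrt{-1}}\frac{\partial T_0}{\partial\tau_{2i}},\ T_i\Bigr).
$$

\begin{thm}\label{main}
{\em (a)} Up to scalars, $\Gamma$ has exactly three non-zero cusp forms of weight $(k_1,k_2,k_4)$ with $k_1+k_2+k_4\leq10$. These forms $\Phi_1,\Phi_2,\Phi_4$ have weights $(5,3,2)$, $(2,5,3)$, $(3,2,5)$, and $\Theta_i$ is a non-zero constant multiple of $\Phi_i\Phi_{2i}$.

{\em (b)} The Prym map is an isomorphism of $\cR_{2,7}$ onto the open set
$$
\{\Phi_1\Phi_2\Phi_4\neq0\}=\{\Theta_1\Theta_2\Theta_4\neq0\}\subset\cB_D .
$$

{\em (c)} Let $\tau$ be a point of this set at which $T_1,T_2,T_4$ are linearly independent and $T_0=t_1T_1+t_2T_2+t_4T_4$ with $t_1t_2t_4\neq0,-1$. Such points form a dense open set. Define quadratic forms $q_i$ and a cubic form $n$ in $x_1,x_2,x_4$ by
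\begin{equation}\label{e:qn}
q_{4i}+\frac{t_{4i}}{t_it_{2i}}\,q_{2i}=x_ix_{2i}\quad(i\in I),\qquad n=\sum_{i\in I}q_ix_i-x_1x_2x_4 .
\end{equation}
Then the covering with period $\tau$ has the base curve
$$
C:\qquad y^2=n^2-4q_1q_2q_4,\qquad \sum_{i\in I}\frac{x_{2i}}{t_i\,\Theta_i}=0
$$
in $\PP(1,1,1,3)$. It is defined by the $7$-torsion bundle $\eta=\cO_C(Z)\otimes\omega_C^{-1}$, where $Z=\{q_1=y+n=0\}$.

{\em (d)} The extension $\widetilde\pr_{2,7}$ is the quotient by $\Gamma$ of a composition of two blow-ups of $\HH^3$ along smooth curves. The first centre is the preimage of the modular curve $\cE\subset\cB_D$ formed by the varieties $\Ker(E^7\ra E)$, with $E$ elliptic. The second centre consists of three disjoint sections of each component of the exceptional divisor.
\end{thm}

Here $\eta$ is normalized so that $H^0(\omega_C\otimes\eta)$ is the $\zeta$-eigenspace of $\sigma^*$. If one remembers only the group $\langle\sigma\rangle$, both moduli spaces are divided by $\ZZ/3\ZZ$ and the degree is still 1. Part (b) is an analogue of the classical description of $\cM_2$ as the set where Igusa's cusp form $\chi_{10}$ does not vanish. The formula in (c) is claimed only on the stated open set; Section \ref{s:star} gives a geometric inverse which is valid everywhere.

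The dihedral construction that we use is due to Ries \cite{ri} and Ortega \cite{or}, see also Ellenberg \cite{el}. The idea of viewing $\tC$ as a curve of negative self-intersection on the square of its quotient is from \cite{ap}. The shape of the equation in (c) was suggested by the plane sextics with dihedral coverings of Degtyarev and Oka \cite{do}. Modular forms of parallel weight for $F$ were studied by Borisov and Gunnells \cite{bg}.

We begin in Section 2 by identifying $\cB_D$. Sections 3--5 describe the extended Prym map and prove (d). In Section 6 we construct the forms $\Phi_a$ from the boundary of the moduli space, and in Section 7 we express them by theta series, which gives (a) and (b). In Section 8 we derive equations for a covering from its Prym differentials. Their coefficients are identified with modular forms in Section 9.

\section{The moduli space $\cB_D$}

The field $F$ has narrow class number one, so its totally positive units are squares. Its different is $\fp^2$, and $\fp$ has the totally positive generator $\varpi=2-\beta$, with $\tr(1/\varpi)=2$. No proper ideal of $\fo$ has norm less than 7. The number $w$ generates $\fp^{-1}$ and is a root of $X^3-X^2+\frac17$. Its conjugates
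$$
w_1\approx0.591,\qquad w_2\approx0.737,\qquad w_4\approx-0.328
$$
form an orthonormal $\ZZ$-basis of $\fp^{-1}$ for the trace form.

In the variable $\varpi\tau$ the group $\Gamma$ becomes $\SL_2(\fo)$. It is generated by elementary matrices \cite{va}. Since $\beta$ and $\beta^2-1$ are units, these are commutators, so $\Gamma$ has no non-trivial character. Its elements other than $\pm1$ have at most isolated fixed points.

The quotient $\Gamma\backslash\HH^3$ is the moduli space of principally polarized abelian threefolds with an action of $\fo$ by symmetric endomorphisms (see \cite[Chapter 9]{bl}). The point $\tau$ corresponds to $A_\tau=\CC^3/(\fp^{-1}+\fo\tau)$, which has the period matrix
\begin{equation}\label{e:period}
\Omega(\tau)=\Bigl(\sum_{i\in I}w_{il}w_{im}\varpi_i\tau_i\Bigr)_{l,m\in I}.
\end{equation}
To such a threefold $A$ we attach the triple
\begin{equation}\label{e:triple}
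P=A\otimes_\fo\ZZ[\zeta]=A\times A,\qquad
\Xi=\begin{pmatrix}2&\beta\\\beta&2\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&-1\\1&\beta\end{pmatrix}.
\end{equation}
As $4-\beta^2$ has norm 7, the polarization $\Xi$ is of type $D$.

\begin{prop}\label{p:BD}
The construction \eqref{e:triple} identifies $\Gamma\backslash\HH^3$ with a component of the moduli space of triples $(P,\Xi,\sigma)$.
\end{prop}

\begin{proof}
The lattice of $P$ is $\ZZ[\zeta]^2$, and $\Xi$ is the trace of a multiple of the skew-hermitian form with matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The corresponding period domain is $\HH^3$, and the component is its quotient by the group $U$ of integral matrices $g$ with ${}^tgJ\bar g=J$. This equation implies $g=\det(g)\bar g$. All conjugates of $\det g$ have absolute value 1, so $\det g=\pm\zeta^r$. After multiplying $g$ by a power of $\zeta$ we get $\det g=\pm1$. If $g=-\bar g$, all entries of $g$ lie in $\fP$, which is impossible. Hence $U=\langle\zeta\rangle\times\SL_2(\fo)$, and $\zeta$ acts trivially on $\HH^3$.
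\end{proof}

We show in Section 3 that this component is $\cB_D$.

Let $L_i$ be the line bundle of 1-forms on $A_\tau$ on which $\beta$ acts by $\beta_i$. For $k\in\ZZ^I$ put $L^k=\bigotimes L_i^{k_i}$ and $|k|=\sum k_i$. A modular form $\Psi$ of weight $k$ is a holomorphic function with $\Psi(\gamma\tau)=\prod(c_i\tau_i+d_i)^{k_i}\Psi(\tau)$ for $\gamma\in\Gamma$, that is, an invariant section of $L^k$. A form with $|k|\leq0$ is constant. Every form has an expansion $\sum a_\nu\ee(\nu\tau)$, where $\nu\in\fp^{-1}$ is zero or totally positive (see \cite[I.4]{fr}). We put
$$
\ord\Psi=\min\{\tr\nu: a_\nu\neq0\}.
$$

\begin{lem}\label{l:trace}
{\em (i)} The totally positive elements of $\fp^{-2}$ of trace $1$ are the $w_l^2$.

{\em (ii)} A cusp form has order at least $2$. In a form of order at least $3$, the only exponent of trace $3$ that can occur is $\nu=1$.
\end{lem}

\begin{proof}
A totally positive $\nu$ satisfies $N(\nu)\leq(\tr\nu/3)^3$, with equality only if $\nu\in\QQ$.

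(i): Here $N(\nu)<1/7$, so $\nu$ generates $\fp^{-2}$. It is then the square of an element of $\fp^{-1}$ of length 1.

(ii): For $\nu\in\fp^{-1}$ we have $N(\nu)\geq1/7$, hence $\tr\nu\geq2$. If $\tr\nu=3$ and $\nu\neq1$, then $N(\nu)<1$, so $\nu=u^2/\varpi$ for a unit $u$. Thus $a_\nu$ is a multiple of $a_{1/\varpi}$, which vanishes if the order is at least 3.
\end{proof}

\section{The dihedral quotient and the extended Prym map}

Let $\overline\cR_{2,7}$ be the space of connected admissible $\ZZ/7\ZZ$-coverings of stable curves of genus 2 (see \cite{acv}). As in \cite{lo}, a node of $C$ has \emph{index} 1 if $f$ is \'etale over it, and index 7 otherwise. In the second case $\sigma^*$ multiplies coordinates on the two branches of $\tC$ by $\zeta^{a}$ and $\zeta^{-a}$ for a unique $a\in I$, the \emph{exponent} of the node. Separating nodes have index 1.

For smooth $C$ the hyperelliptic involution $\iota$ has seven lifts $j$ to $\tC$. They are conjugate involutions with $j\sigma j=\sigma^{-1}$. The automorphism scheme of a family of stable curves is finite and unramified, so these lifts extend over the smooth deformation space of any admissible covering. The resulting triples $(\tC,\sigma,j)$ form a smooth, proper, irreducible Deligne--Mumford stack $\overline\cH$ with coarse space $\overline\cR_{2,7}$. In local coordinates the map $\overline\cH\ra\overline\cM_2$ raises the smoothing parameters of the nodes of index 7 to the seventh power and preserves the other coordinates.

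Let $p:\tC\ra X=\tC/j$ be the quotient. In the smooth case $j$ has six fixed points, so $X$ is always a nodal curve of arithmetic genus 3. Since $C/\iota$ has genus 0, we have $p^*JX\subset P$. The symmetric endomorphism $p_*\sigma p^*$ of $JX$ satisfies $p^*(p_*\sigma p^*)=(\sigma+\sigma^{-1})p^*$. So we get an action of $\fo$ on $JX$ in which $\beta$ acts as $p_*\sigma p^*$.

For smooth $C$ the map $JX\times JX\ra P$, $(x,y)\mapsto p^*x+\sigma p^*y$, pulls $\Xi$ and $\sigma$ back to \eqref{e:triple}. The two polarizations have the same degree, so the map is an isomorphism \cite{ri,or}. Hence $\cB_D=\Gamma\backslash\HH^3$, and the Prym map is $f\mapsto(JX,\beta)$.

Let $\widetilde\cR_{2,7}\subset\overline\cR_{2,7}$ be the open set where $P$ is an abelian variety; this is the partial compactification of \cite{lo}. As $j$ exchanges the eigenspaces of $\sigma$ for $\zeta^m$ and $\zeta^{-m}$, the toric rank of $P$ is twice that of $JX$. So $\widetilde\cR_{2,7}$ is the set where $X$ is of compact type. The Torelli map is proper on curves of compact type. Therefore
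$$
\widetilde\pr_{2,7}:\widetilde\cR_{2,7}\ra\cB_D,\qquad f\mapsto(JX,\beta)
$$
is proper. Following \cite{lo}, we say that $f$ satisfies $(*)$ if $C$ has no node of index~1.

\begin{lem}\label{l:types}
A covering lies in $\widetilde\cR_{2,7}$ if and only if it satisfies $(*)$ or has one of the following types. Here $E$ is a smooth elliptic curve over which the covering is trivial, and $E'$ meets $E$ in one point.
\begin{enumerate}
\item[(i)] $C$ is obtained from $E$ by identifying two points.
\item[(ii)] $C=E\cup E'$, with $E'$ elliptic and $f$ non-trivial over $E'$.
\item[(iii)] $C=E\cup E'$, with $E'$ a nodal cubic whose node has index $7$.
\item[(iv)] $C=E\cup E'$, with $E'$ a nodal cubic whose node has index $1$.
\end{enumerate}
If $f$ satisfies $(*)$, then $j$ fixes every node and $X$ is smooth. For the four types, $JX=E^3$ as a principally polarized variety, and $P=\Ker(E^7\ra E)$ with $\sigma$ the cyclic shift.
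\end{lem}

\begin{proof}
Call a component of $C$ split if its preimage has seven components. All nodes on such a component have index 1. Let $c$ be the number of split components and $e$ the number of nodes of index 1. Comparing dual graphs, we see that $P$ has toric rank $6(e-c)$. The case $e=c=0$ is $(*)$.

Suppose $e=c\geq1$. A rational split component contains at least two nodes. If there is one, then $e=c=2$ and we get type (iv). Otherwise all split components have geometric genus 1. Then $e=c=1$, and we get type (i), (ii) or (iii).

Under $(*)$ the curve $C$ is irreducible or consists of two lines meeting three times. So $\iota$ and $j$ fix each node and exchange its branches, and $X$ is smooth. For the four types $\tC$ contains seven copies of $E$, and $j$ preserves one of them and exchanges the others in pairs. This gives $JX$. The description of $P$ is that of \cite[Section 4]{lo}.
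\end{proof}

\section{The Prym map under the condition $(*)$}\label{s:star}

Let $\cR^*\subset\widetilde\cR_{2,7}$ and $\cH^*\subset\overline\cH$ be the open sets defined by $(*)$. Let $\cE\subset\cB_D$ be the image of the complement of $\cR^*$. It has one point for each elliptic curve $E$.

\begin{lem}\label{l:corr}
If $f$ satisfies $(*)$, then $\varphi=(p,p\sigma):\tC\ra X\times X$ is an isomorphism onto a curve $Y$ of bidegree $(2,2)$ which induces $\beta$ on $JX$ and has $Y^2=-2$.
\end{lem}

\begin{proof}
(For smooth $C$ compare \cite{ap}.) Suppose $\varphi(x)=\varphi(x')$ with $x\neq x'$. Then $x'=jx$ and $\sigma x'=j\sigma x=\sigma^{-1}x'$. So $x'$ is a node and is fixed by $j$, a contradiction. Hence $Y=\varphi_*[\tC]$ is reduced. It has bidegree $(2,2)$ and induces $p_*\sigma p^*=\beta$. The trace formula for correspondences \cite[Section 11.5]{bl} gives
$$
Y^2=2\cdot2\cdot2-2\tr(\beta^2)=8-10=-2 .
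$$
Since $K_{X\times X}\cdot Y=16$, we get $p_a(Y)=8=p_a(\tC)$. Thus the finite birational map $\tC\ra Y$ is an isomorphism.
\end{proof}

\begin{thm}\label{t:iso}
The map $\widetilde\pr_{2,7}$ restricts to an isomorphism $\cR^*\ra\cB_D\setminus\cE$. Its inverse sends $(JX,\beta)$ to the unique effective divisor of bidegree $(2,2)$ on $X\times X$ which induces $\beta$.
\end{thm}

\begin{proof}
Let $f$ satisfy $(*)$. By the Torelli theorem $(JX,\beta)$ determines $X$ together with $\beta$, hence the numerical class of $Y$. Let $Y'$ be an effective divisor in this class. Since $Y\cdot Y'<0$, it contains a component of $Y$. If $Y$ is irreducible, then $Y'=Y$. Otherwise $Y=Y_1+Y_2$, where the $Y_i$ are graphs of automorphisms, and we may assume $Y'\geq Y_1$. Then $(Y'-Y_1)\cdot Y_2=Y_2^2=-4$, and again $Y'=Y$.

On $Y\simeq\tC$ the involution of the first projection is $j$, and the exchange of the factors induces $j\sigma$. So $Y$ determines $(\tC,\sigma)$, and the map is injective on $\cR^*$.

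The proper map $\widetilde\pr_{2,7}$ is therefore dominant, hence surjective. By Lemma \ref{l:types}, $\cE$ is the set of decomposable threefolds and $\cR^*$ is the preimage of its complement. Finally, a bijective morphism from an irreducible complex variety onto a normal one is an isomorphism.
\end{proof}

\section{The fibres over $\cE$}

Let $\DD\subset\HH^3$ be the curve $\varpi_1\tau_1=\varpi_2\tau_2=\varpi_4\tau_4$. On $\DD$ the matrix \eqref{e:period} is scalar, so $A_\tau=E^3$, and every $E$ occurs. Hence $\cE$ is the image of $\DD$.

In this section we number the three factors of $E^3$ by $1,2,3$, in any order. The matrix $(w_{il})$ is orthogonal and has no zero entry, so $\Omega(\tau)$ is diagonal only on $\DD$. Since $w_1w_2+w_2w_4+w_4w_1=0$, we have
$$
\Omega_{12}+\Omega_{13}+\Omega_{23}=0 .
$$
Thus any two of these linear forms generate the ideal $\fm$ of $\DD$. The planes $\Omega_{lm}=0$ define three disjoint sections of the exceptional divisor of the blow-up of $\DD$.

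\begin{lem}
Distinct $\Gamma$-translates of $\DD$ are disjoint, and the stabilizer of $\DD$ preserves the three sections.
\end{lem}

\begin{proof}
We use the variable $\varpi\tau$. The group $\SL_2(\ZZ)$ preserves $\DD$ and acts on its normal bundle by scalars. So it suffices to show that an element $\gamma$ sending a point of $\DD$ into $\DD$ lies in $\SL_2(\ZZ)$. The two points give isomorphic curves $E$, so we may assume that they coincide. Then $\gamma$ is an automorphism of the principally polarized variety $E^3$, and its order is prime to 7. It commutes with $F$, so it is a root of unity in the field $F\otimes\End_\QQ(E)$. The subfield which it generates is unramified at 7 and therefore lies in $\End_\QQ(E)$. So $\gamma$ comes from $\Aut(E,0)$.
\end{proof}

Let $\widehat\HH$ be obtained from $\HH^3$ by blowing up all translates of $\DD$ and then the three sections over each of them. On the first blow-up, the ideal $(\Omega_{lm})+\fm^2$ is the product of $\fm$ with the ideal of one section. So a map to a neighbourhood of a point of $\DD$ lifts to $\widehat\HH$ as soon as $\fm$ and the three ideals $(\Omega_{lm})+\fm^2$ pull back to invertible ideals.

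We shall use the following observation twice. Near a node $uv=\eps$ of a family of curves, consider a section of the dualizing sheaf which for $\eps=0$ vanishes on the branch $v=0$, and is regular and non-zero at the node on the branch $u=0$. It has the form
\begin{equation}\label{e:pole}
h\,v\,\frac{du}u=\eps\,h\,\frac{du}{u^2},\qquad h\ \text{a unit}.
\end{equation}
After division by $\eps$ it thus has a pole of order exactly 2 on the branch $v=0$.

\begin{lem}\label{l:plumb}
Consider the deformation space of a stable curve of genus $3$ with smooth elliptic components $E_1,E_2,E_3$. Up to units the following holds.

{\em (i)} If the $E_l$ are attached to a line by nodes with parameters $\eps_l$, then $\Omega_{lm}=\eps_l\eps_m$ for $l\neq m$.

{\em (ii)} If they form a chain $E_1\cup E_2\cup E_3$ with parameters $\eps_1,\eps_2$, then $\Omega_{12}=\eps_1$, $\Omega_{23}=\eps_2$, and $\eps_1\eps_2$ divides $\Omega_{13}$.
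\end{lem}

\begin{proof}
Let $\omega_l$ be the normalized differentials. If a node with parameter $\eps$ separates $E_l$ from $E_m$, then $\Omega_{lm}$ vanishes for $\eps=0$. There $\partial\Omega_{lm}/\partial\eps$ is a non-zero multiple of the product of the values of $\omega_l$ and $\omega_m$ on the two branches of the node (\cite[Corollary 3.2]{fay}, \cite{ya}). This gives (ii). In (i), by \eqref{e:pole}, $\omega_l/\eps_l$ restricts on the line to a form with one double pole and no other pole. Such a form has no zeros, and (i) follows.
\end{proof}

\begin{thm}\label{t:blow}
The map $\widetilde\pr_{2,7}$ lifts to an isomorphism $\widetilde\cR_{2,7}\ra\Gamma\backslash\widehat\HH$.
\end{thm}

\begin{proof}
Near a covering of type (i)--(iv), let $\eps$ be the parameter of the non-separating node of index 1 and $\eps'$ that of the separating node, when these nodes are present.

For type (i), $\tC$ is a cycle of seven elliptic curves. The stable model of $X$ is a chain with parameters $\eps,\eps$. For types (ii) and (iii) the stable model is a line with three elliptic tails and parameters $\eps',\eps',\eps'$.

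For type (iv), $\tC$ is a cycle of seven lines, each with an elliptic tail. So $X$ is a chain of four lines; the first carries a rational tail and the others carry elliptic tails. Only the third line survives in the stable model, and the three tails get the parameters $\eps\eps',\eps',\eps\eps'$.

By Lemma \ref{l:plumb} we have, up to units and with $h$ holomorphic,
$$
(\Omega_{12},\Omega_{23},\Omega_{13})=
\begin{cases}
(\eps,\ \eps,\ \eps^2h)&\text{for type (i)},\\
(\eps'^2,\ \eps'^2,\ \eps'^2)&\text{for types (ii), (iii)},\\
(\eps\eps'^2,\ \eps\eps'^2,\ \eps^2\eps'^2)&\text{for type (iv)}.
\end{cases}
$$
In each case the four ideals become invertible. So the lift exists, and it is proper and bimeromorphic by Theorem \ref{t:iso}.

An irreducible curve in a fibre of $\widetilde\pr_{2,7}$ is the closure of a family of type (i), in which one of the identified points moves, or of the family of type (ii) parametrized by the modular curve $Y_1(7)$. In both cases it contains a point of type (iv). Near this point it lies in $\{\eps=0\}$, respectively $\{\eps'=0\}$, and the other parameter varies along it. The quotients $\Omega_{12}\Omega_{23}/\Omega_{13}$ and $\Omega_{13}/\Omega_{12}$ are holomorphic maps from a neighbourhood of the fibre in $\widehat\HH$ to $\PP^1$. Up to units they pull back to $\eps'^2$ and $\eps$. So the lift contracts no curve. It is thus a finite bimeromorphic map onto a normal space, hence an isomorphism.
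\end{proof}

This proves Theorem \ref{main}(d). The fibre over a general point of $\cE$ is the curve $X_1(7)\simeq\PP^1$ with three rational curves attached.

\begin{rem}\label{r:ten}
In \cite{lo} the number 10 arises as $2+8$. The summands are given there as the degrees with which the closures $\cS_1$ and $\cS_2$ of the loci of type (i) and (ii) map to the exceptional divisor of the blow-up of $\cE$. By the proof above, $\cS_1$ is contracted to curves in this divisor and $\cS_2$ maps birationally onto it. So the two contributions are 0 and 1.
\end{rem}

\section{The cusp forms $\Phi_a$ and the image of $\pr_{2,7}$}

For $i\in I$ let $s_i$ generate the $\zeta^i$-eigenspace of $\sigma^*$ in $H^0(\omega_{\tC})$, and put
$$
s_{-i}=-j^*s_i,\qquad q_i=s_is_{-i}\in H^0(\omega_C^2).
$$
The form $s_i-s_{-i}$ descends to $X$, and $\beta$ acts on it by $\beta_i$. So these eigenspaces extend the pullbacks of the $L_i$ to line bundles on $\overline\cH$, which we denote by the same letters.

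Let $\Delta_a\subset\overline\cH$ be the reduced divisor of coverings with a node of index 7 and exponent $a$, and let $\Delta=\Delta_1+\Delta_2+\Delta_4$. Let $\delta_0'$ be the divisor of coverings with a non-separating node of index 1. We write $\lambda,\delta_0,\delta_1$ for the pullbacks of the usual classes on the stack $\overline\cM_2$, so $\delta_0=7\Delta+\delta_0'$. In $\Pic(\overline\cH)\otimes\QQ$ we have
\begin{equation}\label{e:classes}
10\lambda=7\Delta+\delta_0'+2\delta_1,\qquad
L_i=\lambda-\tfrac17\,(3\Delta_i+6\Delta_{2i}+5\Delta_{4i}).
\end{equation}
The first relation is Mumford's (see \cite{hm}). The second is the degree one part of Chiodo's formula \cite[Theorem 1.1.1]{ch}, see also \cite[Section 1]{cefs}. That formula says that $\lambda-L_i=\sum_a\frac{m_a(7-m_a)}{14}\Delta_a$, where $0<m_a<7$ and $am_a\equiv i$. From \eqref{e:classes} we get
\begin{align}
5L_a+3L_{2a}+2L_{4a}&=\Delta_a+\delta_0'+2\delta_1,\label{e:532}\\
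7(L_1+L_2+L_4)&=\lambda+2\delta_0'+4\delta_1.\label{e:7L}
\end{align}

Let $\Delta_\infty$ be the component of $\delta_1$ whose general point is a covering of two elliptic curves $E\cup E'$, given by non-zero 7-torsion points $\eta\in E$ and $\eta'\in E'$.

\begin{lem}\label{l:cusp}
At a general point of $\Delta_\infty$ the $q_i$ are linearly independent. A modular form $\Psi\neq0$, viewed as a section of $L^k$, vanishes along $\Delta_\infty$ to order exactly $\ord\Psi$.
\end{lem}

\begin{proof}
On $E$ the form $s_{\pm i}$ is a section of $\omega_E(0)\otimes\eta^{\pm i}$ with a pole at 0, and similarly on $E'$. After scaling, $q_i$ therefore restricts to $(\wp_E(z)-\wp_E(i\eta))dz^2$ and $(\wp_{E'}(z)-\wp_{E'}(i\eta'))dz^2$. So we need $\det(1,\wp_E(i\eta),\wp_{E'}(i\eta'))_{i\in I}\neq0$. For $(E',\eta')=(E,2\eta)$ this determinant is $\pm\frac12\sum_i(\wp_E(i\eta)-\wp_E(2i\eta))^2$. It is non-zero if $E$ and $\eta$ are real. As $\Delta_\infty$ is irreducible, the first assertion follows.

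Let $\eps$ be a local equation of $\Delta_\infty$. The curve $X$ consists of two lines meeting in four nodes, with parameters $\eps^2,\eps,\eps,\eps$. Since $\Gamma$ has only one cusp, we can choose the marking so that the vanishing cycles span the summand $\fp^{-1}$ of the lattice. Then the coordinate differentials of $A_\tau$ extend to generators of the $L_i$, and
$$
\tau=\xi\,\frac{\log\eps}{2\pi\sqrt{-1}}+h
$$
with $h$ holomorphic and $\xi\in\fp^{-1}$ totally positive. By the Picard--Lefschetz formula, $\Omega(\xi)$ is a Gram matrix of the first homology of the dual graph with edge lengths $2,1,1,1$. Its determinant $N(\varpi\xi)$ is thus 7. So $\xi$ is a totally positive unit, and using a diagonal element of $\Gamma$ we may assume $\xi=1$.

The logarithmic cotangent space of $\overline\cH$ is $H^0(\omega_C^2)$. The codifferential of the Prym map is given by multiplication of forms \cite[Section 6]{lo}, so it sends $d\tau_i$ to a non-zero constant multiple of $q_i$. By continuity this also holds on $\Delta_\infty$. By the first assertion, $h_2-h_1$ and $h_4-h_1$ are local coordinates at a general point of $\Delta_\infty$. Now $\ee(\nu\tau)=\eps^{\tr\nu}\ee(\nu h)$, and the functions $\ee(\nu h)$ with $\nu$ of a given trace are linearly independent on $\Delta_\infty$. This proves the second assertion.
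\end{proof}

Let $R\subset\cH^*$ be the reduced sum of the divisors whose points have a non-trivial automorphism. If $C$ is irreducible, the automorphism group of a point of $\cH^*$ embeds into $\Aut(C)/\langle\iota\rangle$, because the dihedral group has trivial centre. So $R$ lies over the closure of the bielliptic locus, and its general points have exactly one non-trivial automorphism. This automorphism induces a bielliptic involution of $C$, so it acts by $-1$ on $\lambda$. It acts non-trivially on $(JX,\beta)$, hence by $-1$ on $JX$ and on each $L_i$. By Theorem \ref{t:iso}, the map $\cH^*\ra\cB_D$ is simply ramified along $R$ and unramified along all other divisors (compare \cite{ag}).

\begin{lem}\label{l:form}
Let $Z$ be a divisor on $\overline\cH$ whose restriction to $\cH^*$ is effective and has even multiplicities along $R$. If $Z=\sum k_iL_i$ in $\Pic(\overline\cH)\otimes\QQ$ with $k_i\in\ZZ$, then $Z$ is the divisor of a modular form of weight $k$.
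\end{lem}

\begin{proof}
For sufficiently divisible $N$, the divisor $NZ$ is that of a rational section of $L^{Nk}$ which is regular on $\cH^*$. By Theorem \ref{t:iso} and Hartogs' theorem, this section is a modular form. The multiplicities of its zeros in $\HH^3$ are divisible by $N$, so it has a holomorphic $N$-th root. The root is modular of weight $k$ up to a character of $\Gamma$, and this character is trivial.
\end{proof}

By \eqref{e:532} and Lemma \ref{l:form} there are modular forms $\Phi_a$, for $a\in I$, of weight $(k_a,k_{2a},k_{4a})=(5,3,2)$ with
\begin{equation}\label{e:divPhi}
\dv\Phi_a=\Delta_a+\delta_0'+2\delta_1 .
\end{equation}
By Lemma \ref{l:cusp} they are cusp forms of order 2.

\begin{cor}\label{c:image}
The Prym map is an isomorphism of $\cR_{2,7}$ onto $\{\Phi_1\Phi_2\Phi_4\neq0\}$.
\end{cor}

\begin{proof}
By \eqref{e:divPhi} the pullback of $\Phi_1\Phi_2\Phi_4$ vanishes exactly on $\widetilde\cR_{2,7}\setminus\cR_{2,7}$. Now apply Theorem \ref{t:iso}.
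\end{proof}

\begin{prop}\label{p:slope}
A modular form $\Psi\neq0$ of weight $k$ satisfies $\ord\Psi\leq|k|/5$. Equality holds only if $\Psi$ is a constant multiple of a monomial in the $\Phi_a$. In particular, the $\Phi_a$ are up to scalars the only non-zero cusp forms with $|k|\leq10$.
\end{prop}

\begin{proof}
Fix $a\in I$ and an elliptic curve $E$. Let $C_x$ be obtained from $E$ by identifying $0$ with $x\in E$; for $x=0$ it is $E$ with a nodal cubic attached. On this standard test family $\lambda,\delta_0,\delta_1$ have degrees $0,-2,1$ (see \cite{hm}).

The coverings of $C_x$ in $\Delta_a$ are given by the seventh roots of $\cO_E(x-0)$, that is, by the points $e\in E$ with $7e=x$. So we get a complete curve in $\Delta_a$ parametrized by $e$, and these curves sweep out a dense subset of $\Delta_a$ as $E$ varies. We compute degrees on a finite cover which maps to the stack, and divide by the degree of that cover.

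On our curve $\delta_0$ has degree $-98$. The curve is disjoint from $\delta_0'$ and from $\Delta_b$ for $b\neq a$. So $\Delta_a$ has degree $-14$, and by \eqref{e:classes} the bundles $L_a,L_{2a},L_{4a}$ have degrees $6,10,12$. The curve meets $\delta_1$ transversally at the 49 points with $7e=0$. Those with $e\neq0$ lie on $\Delta_\infty$, and $e=0$ is of type (iii).

Let $m=\ord\Psi$. By Lemma \ref{l:cusp}, $\Psi$ is a regular section of $L^k(-m\Delta_\infty)$ outside $\delta_0'$. If it does not vanish on $\Delta_a$, we conclude that
$$
6k_a+10k_{2a}+12k_{4a}\geq48m .
$$
If this holds for all three $a$, then $28|k|\geq144m$.

Now assume $m\geq|k|/5$. If $m=0$, then $\Psi$ is constant. If $m>0$, then $28|k|\leq140m<144m$, so $\Psi$ vanishes on some $\Delta_a$. Then $\Psi/\Phi_a$ is a modular form of order $m-2$ and total weight $|k|-10$, and we conclude by induction. The last assertion follows from Lemma \ref{l:trace}(ii).
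\end{proof}

\section{The theta series}

Let $d(M_m)\in\ZZ^I$ be the multidegree of $M_m$, where $\alpha_i$ and $\alpha_{-i}$ both count for the index $i$. Put $\Psi_0=\det(T_1,T_2,T_4)$, and let $\Psi_i$ be the same determinant with $T_i$ replaced by $T_0$. Thus $t_i=\Psi_i/\Psi_0$ in Theorem \ref{main}(c).

\begin{prop}\label{p:theta}
{\em (i)} The function $\Psi_m$ is a modular form of weight $(7,7,7)-d(M_m)$ and order $3$. The coefficients at $\nu=1$ satisfy $a_1(\Psi_i)=-a_1(\Psi_0)\neq0$ for $i\in I$.

{\em (ii)} The function $\Theta_i$ is a non-zero constant multiple of $\Phi_i\Phi_{2i}$.
\end{prop}

\begin{proof}
The seven classes of $\fP^{-2}/\fP^{-1}$ are those of $0$ and $\pm w_l$. All exponents $\alpha\bar\alpha$ in $T_m$ are totally positive elements of $\fp^{-2}$. If $\alpha\in\fP^{-2}$ and $\alpha\bar\alpha=v^2$ for a generator $v$ of $\fp^{-1}$, then $\alpha/v$ is a root of unity. Note also that $M_m(\zeta\alpha)=M_m(\alpha)$. By Lemma \ref{l:trace}(i), the only term of trace 1 in the $l$-th component of $T_m$ is therefore $M_m(w_l)\ee(w_l^2\tau)$. One computes
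\begin{equation}\label{e:lead}
M_0(w_l)=-\tfrac17,\qquad M_i(w_l)=w_{il}^2w_{2il}=w_{2il}^2-\tfrac27 .
\end{equation}
Up to a permutation of the rows, $(M_i(w_l))_{l,i\in I}$ is a real circulant matrix. Its row sum is $\frac17$ and its entries are not all equal, so it is invertible. The sum of its columns is $-(M_0(w_l))_l$. This gives the assertions on the order and on $a_1$.

The dual of the lattice $\fP^{-1}$ for the form $\tr_{K/\QQ}(\alpha\bar\alpha'/\varpi)$ is $\fP^{-2}$. Each $M_m$ has degree 3 and is harmonic in each of the three complex coordinates. For the inversion $\gamma:\varpi\tau\mapsto-1/(\varpi\tau)$, Poisson summation thus gives
$$
T_m(\gamma\tau)=\prod_{i\in I}(c_i\tau_i+d_i)^{1+d(M_m)_i}\;\rho(\gamma)\,T_m(\tau)
$$
with a constant matrix $\rho(\gamma)$ independent of $m$. Here we use that the series of the class $0$ vanishes and that opposite classes give opposite series. The same formula holds for translations, with $\rho(\gamma)$ diagonal, and hence for all $\gamma\in\Gamma$.

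So the $\Psi_m$ transform with the stated weights and the multiplier $\det\rho$. As $\Psi_0\neq0$, this multiplier is a character, hence trivial. This proves (i). Differentiating the formula for $T_0$ adds only a multiple of $\rho(\gamma)T_0$, so $\Theta_1$ is a modular form of weight $(7,8,5)$.

By cyclic symmetry it suffices to prove (ii) for $i=1$. We have $\ord\Theta_1\geq3$, and \eqref{e:lead} gives
$$
a_1(\Theta_1)=\tfrac1{49}\det\bigl(1,\ w_{2l}^2,\ w_{2l}^2-\tfrac27\bigr)_{l\in I}=0 .
$$
So $\ord\Theta_1\geq4$ by Lemma \ref{l:trace}(ii). By Proposition \ref{p:slope} and a comparison of weights, $\Theta_1$ is a multiple of $\Phi_1\Phi_2$.

To see that $\Theta_1\neq0$, consider the exponent $2-2w$, of trace 4. If it is a sum of exponents from the three rows, two of them have trace 1. The remaining one, say in row $l$, then equals $1-2w+w_l^2$. For $l=2$ and $l=4$ this number is not totally positive, since $1-2w_2+w_4^2<0$ and $1-2w_1+w_4^2<0$. So $l=1$ and the exponent is $(w-1)^2$. As $w-1$ has norm $-\frac17$, it generates $\fp^{-1}$. Hence the only contribution comes from $\alpha=w-1,\,w_2,\,w_4$, up to powers of $\zeta$. Using \eqref{e:lead} we find
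$$
a_{2-2w}(\Theta_1)=\tfrac1{49}\,(w_1^2-w_4^2)\Bigl((w_1-1)^2(w_2-1)-(w_2-1)^2+\tfrac27\Bigr).
$$
The two factors in parentheses are approximately $0.24$ and $0.17$, so this is not zero.
\end{proof}

Together with Corollary \ref{c:image} and Proposition \ref{p:slope}, this proves parts (a) and (b) of Theorem \ref{main}.

\section{Equations for a covering}

In this section $C$ is smooth. Its canonical ring is $S\oplus WS$, where $S=\Sym H^0(\omega_C)$ and $W\in H^0(\omega_C^3)$ is the Wronskian of a basis of $H^0(\omega_C)$. A monomial $M$ in the $s_m$ whose indices add up to $0$ lies in this ring. Exchanging $s_m$ and $s_{-m}$ turns it into $\overline M=(-1)^{\deg M}\iota^*M$. This operation fixes $S$ and sends $W$ to $-W$. So
$$
[M]:=(M-\overline M)/W\in S .
$$
We now write $M_0=s_1s_2s_4$ and $M_i=s_i^2s_{-2i}$, and put
$$
c_m=[M_m]\in\CC,\qquad z_i=[s_is_{-2i}^2s_{-4i}]\in H^0(\omega_C).
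$$
After clearing the denominator $W$, the following are polynomial identities in the six variables $s_m$, verified by expanding both sides:
\begin{align}
s_{-i}z_i&=c_is_{2i}s_{4i}-c_0s_is_{-2i},\label{e:A}\\
z_iz_{2i}&=c_0c_{4i}q_{2i}+c_ic_{2i}q_{4i},\label{e:B}\\
c_{4i}z_i-c_0z_{2i}&=c_i\,[s_{2i}s_{4i}^3].\label{e:C}
\end{align}
Let $Z_m$ be the zero divisor of $s_m\in H^0(\omega_C\otimes\eta^m)$. These six divisors of degree 2 are distinct, none of them is canonical, and $Z_{-m}=\iota Z_m$.

\begin{lem}\label{l:coprime}
For $i\in I$ the numbers $c_0$ and $c_i$ are not both zero.
\end{lem}

\begin{proof}
If $c_m=0$, then $M_m\in S$, so its six zeros can be grouped into three canonical pairs. Suppose $c_i=0$ and write $Z_i=x+x'$. In $2Z_i+Z_{-2i}$ each point of $Z_{-2i}$ is paired with a point of $2Z_i$. The third pair is not $Z_i$, so we may assume that it is $2x$. Then $Z_{2i}=2x'$.

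If also $c_0=0$, the points of $Z_1+Z_2+Z_4$ form three canonical pairs, and none of these pairs is a $Z_m$. So a point of $Z_i$ is paired with a point of $Z_{2i}$. But such a pair is $x+x'=Z_i$ or $2x'=Z_{2i}$, a contradiction.
\end{proof}

If no $c_m$ vanishes, we put
$$
\tilde t_i=c_i/c_0,\qquad x_i=z_i/c_i,\qquad b_i=x_{4i}\wedge x_i .
$$
Then $\sum_ib_ix_{2i}=0$, and \eqref{e:B} becomes the linear system in \eqref{e:qn} with $\tilde t_i$ in place of $t_i$. The matrix of this system has rank at least 2 and determinant $\pm(1+1/(\tilde t_1\tilde t_2\tilde t_4))$.

\begin{prop}\label{p:eq}
Suppose that no $c_m$ vanishes and that $\tilde t_1\tilde t_2\tilde t_4\neq-1$. Then the $x_i$ span $H^0(\omega_C)$. The pair $(C,\eta)$ is given by the formulas of Theorem {\em\ref{main}(c)}, with $\tilde t_i$ in place of $t_i$ and with the line $\sum b_ix_{2i}=0$.
\end{prop}

\begin{proof}
If all $x_i$ were multiples of one form $\ell$, all $q_i$ would be multiples of $\ell^2$. But $\dv\ell^2$ has at most three subdivisors of degree 2, so it cannot contain all six $Z_m$. Hence the $x_i$ span.

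Multiplying \eqref{e:A} by $s_i$ gives $M_i=\tilde t_i(M_0-q_ix_i)$. Moreover $M_1M_2M_4=q_1q_2q_4M_0$. So $M_0$ is a root of the monic cubic
$$
\prod_{i\in I}(Y-q_ix_i)-\frac{q_1q_2q_4}{\tilde t_1\tilde t_2\tilde t_4}\,Y\ \in S[Y],
$$
and $\overline M_0\neq M_0$ is another root. Their product is $q_1q_2q_4$, so the third root is $x_1x_2x_4$. Summing the roots we get $M_0+\overline M_0=n$. Hence $y=M_0-\overline M_0=c_0W$ satisfies $y^2=n^2-4q_1q_2q_4$.

Finally $\dv q_1=Z_1+Z_{-1}$ and $\dv(y+n)=Z_1+Z_2+Z_4$. If $Z_{-1}$ met $Z_2+Z_4$, then $\dv M_0$ would contain a canonical divisor. Then $M_0$ would lie in $S$, contrary to $c_0\neq0$. So $Z=Z_1$.
\end{proof}

\section{The inverse of $\pr_{2,7}$}

We now let the covering vary. The Wronskian is a map from $\lambda$ to the direct image of $\omega^3$ on all of $\overline\cH$. So $c_m$ is a rational section of $\lambda\otimes L^{-d(M_m)}$. The Wronskian of an irreducible stable curve is not zero. Hence the $c_m$, the $z_i$ and the other brackets $[M]$ are regular on $\cH^*$ in codimension one, and thus on all of $\cH^*$.

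\begin{lem}\label{l:c}
The sections $c_m$ and $\Psi_m$ have the same divisor on $\cH^*$, and it contains no $\Delta_a$. Each $\tilde t_i$ is a constant multiple of $t_i$, and $\tilde t_1\tilde t_2\tilde t_4=t_1t_2t_4$.
\end{lem}

\begin{proof}
Take a general point of $\Delta_\infty$. Normalize the $s_i$, $i\in I$, to have residue 1 on one branch of the node of $\tC$ which is fixed by $j$. Then the $s_{-i}$ have residue $-1$. So $M_0-\overline M_0$ and $M_i-\overline M_i$ have triple poles with leading coefficients $2$ and $-2$. Hence no $c_m$ is identically zero, and $\tilde t_1\tilde t_2\tilde t_4=-1$ on $\Delta_\infty$.

Choose a local basis $\omega,\omega'$ of the Hodge bundle such that, along $\Delta_\infty$, the form $\omega'$ vanishes on $E$. By \eqref{e:pole}, $\omega'/\eps$ has a double pole on $E$, so it is independent of $\omega$ there. Thus $W/\eps$ is regular and non-zero at a general point of $E$, and $c_m$ has a simple pole along $\Delta_\infty$.

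The automorphism at a general point of $R$ acts trivially on $\lambda\otimes L^{-d(M_m)}$. So $c_m$ has even multiplicities along $R$. By \eqref{e:7L} and Lemma \ref{l:form}, $\dv c_m+2\delta_0'+4\delta_1$ is the divisor of a modular form $\Psi_m'$ of weight $(7,7,7)-d(M_m)$. Its order is 3 by Lemma \ref{l:cusp}. By Lemma \ref{l:trace}(ii) and Proposition \ref{p:theta}(i), some difference $\Psi_m'-\kappa\Psi_m$ has order at least 4. Its total weight is 18, so it vanishes by Proposition \ref{p:slope}.

Hence $c_m$ and $\Psi_m$ have the same divisor on $\cH^*$. It contains no $\Delta_a$, since otherwise $\Psi_m/\Phi_a$ would be a cusp form of order 1. The sections $\tilde t_i$ and $t_i$ of the same line bundle have the same divisor on $\overline\cH$, so they are proportional. Finally $t_i=-1$ on $\Delta_\infty$ by Proposition \ref{p:theta}(i), so the two products agree.
\end{proof}

\begin{lem}\label{l:b}
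There are non-zero constants $\kappa_i$ with
$$
(b_1:b_2:b_4)=\Bigl(\frac{\kappa_1}{t_1\Theta_1}:\frac{\kappa_2}{t_2\Theta_2}:\frac{\kappa_4}{t_4\Theta_4}\Bigr).
$$
Moreover $t_1t_2t_4$ is not identically $-1$.
\end{lem}

\begin{proof}
For each $i\in I$, the quotient
$$
\chi_i=\frac{z_i\wedge z_{2i}}{c_i\,\Phi_i}
$$
is a rational section of $\lambda^2\otimes L^{-(5,5,5)}$. We claim that it is regular on $\cH^*$. By symmetry let $i=1$.

By \eqref{e:C}, $c_1$ divides $c_0\,z_1\wedge z_2$. By Lemmas \ref{l:coprime} and \ref{l:c}, the divisor of $c_1$ has no common component with those of $c_0$ and $\Phi_1$. So it remains to show that $z_1\wedge z_2$ vanishes on $\Delta_1$.

Take a general covering in $\Delta_1$, with $C$ obtained from $E$ by identifying $0$ and $x$. Let $u$ be a coordinate on the branch of $\tC$ with $\sigma^*u=\zeta^{-1}u$, and say that this branch lies over $0$. Let $e_m\in\{1,\dots,6\}$ be congruent to $-m$. As a section of $\omega_E(0+x)^7$, the form $s_m^7$ has a divisor $e_m[0]+(7-e_m)[x]+7[x']$. Here $x'\neq0$, since otherwise $x$ would be a torsion point. So $s_m$ is $u^{e_m}\,du/u$ times a unit. Now \eqref{e:A} shows that $z_1$ and $z_2$ are divisible by $u^7du/u$. They are thus holomorphic forms on $E$, hence proportional. This proves the claim.

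If one $\chi_i$ vanished identically, all would, by the symmetry $\sigma\mapsto\sigma^2$. The products $x_ix_{2i}$ would then span a space of dimension at most 1. This contradicts \eqref{e:B}, because the $q_i$ are generically independent by Lemma \ref{l:cusp}. So the $x_i$ are generically pairwise independent. Then the products $x_ix_{2i}$ are independent, and therefore $t_1t_2t_4\not\equiv-1$.

The automorphism at a general point of $R$ acts by $-1$ on $\lambda^2\otimes L^{-(5,5,5)}$, so $\chi_i$ vanishes on $R$. Put $L=L_1+L_2+L_4$. In $\Pic(\cH^*)\otimes\QQ$ we have $\lambda=7L$ and $\Delta=10L$ by \eqref{e:532} and \eqref{e:7L}. So $\dv\chi_i=9L$. The canonical class of $\overline\cM_2$ is $13\lambda-2\delta_0-2\delta_1$ (see \cite{hm}), hence that of $\cH^*$ is $13\lambda-14\Delta+6\Delta=11L$. The canonical class of $\cB_D$ is $2L$, so the Hurwitz formula gives $R=9L$.

A multiple of the effective divisor $\dv\chi_i-R$ is therefore the divisor of a regular function on $\cH^*$. Such a function is a modular form of weight 0, hence constant. So $\dv\chi_i=R$, and the three $\chi_i$ are proportional. Since $b_i=\chi_{4i}\Phi_{4i}/c_i$, the assertion follows from Lemma \ref{l:c} and Proposition \ref{p:theta}(ii).
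\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Multiplying $s_{\pm i}$ by a constant $a_i$ multiplies $\tilde t_i$ by $a_i/a_{4i}$ and $b_i$ by $a_{2i}^2$. So
$$
\tilde r_i=\tilde t_{4i}^{\,2}\,\frac{b_i}{b_{2i}}\qquad\text{and}\qquad
r_i=t_{4i}^2\,\frac{t_{2i}\Theta_{2i}}{t_i\Theta_i}
$$
are rational functions on $\cB_D$. By Lemmas \ref{l:c} and \ref{l:b} we have $\tilde r_i=\kappa_i'r_i$ with constants $\kappa_i'$. Both triples have the product $(t_1t_2t_4)^2$, so $\kappa_1'\kappa_2'\kappa_4'=1$.

Replacing $\sigma$ by $\sigma^2$ permutes the $\tau_i$ cyclically, and it permutes the $\tilde r_i$ and the $r_i$ in the same way. So the three constants are equal. Passing from $(\tC,\sigma)$ to the complex conjugate curve, with the inverse of the conjugate automorphism, corresponds to $\tau\mapsto-\bar\tau$ and conjugates $\tilde r_i$. It also conjugates $r_i$, since the $T_m$ have real Fourier coefficients. So the constants are real. Hence $\tilde r_i=r_i$.

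The points $\tau$ in the statement form a dense open set by Proposition \ref{p:theta} and Lemma \ref{l:b}. At such a point Proposition \ref{p:eq} applies, by Lemma \ref{l:c}. In particular $(b_1,b_2,b_4)\neq0$. Since $\tilde t_1\tilde t_2\tilde t_4=t_1t_2t_4$, we can rescale the $s_i$ so that $\tilde t_i=t_i$ for all $i$. The relations $\tilde t_{4i}^{\,2}b_i=r_ib_{2i}$ hold at $\tau$ by continuity, and they show that $(b_i)_{i\in I}$ is proportional to $(1/(t_i\Theta_i))_{i\in I}$. Proposition \ref{p:eq} now gives the stated equations. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
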